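\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{pg}[thm]{\!\!}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}
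\newcommand{\PBun}{\mathbb{P}\mathrm{Bun}_2}

\title{A short proof of the structure theorem for graphs of Hecke operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $x$ be a closed point of a curve over $\FF_q$ and $\cG_x$ the graph of the unramified Hecke operator at $x$ for $\PGL_2$. Lorscheid's structure theorem splits $\cG_x$ into a finite nucleus and finitely many cusps, counts its components and locates the different sorts of rank $2$ bundles in it. We derive the whole theorem from the basic theory of curves.

Strong approximation and the Bruhat--Tits tree are replaced by the fact that a projective line has at least three rational points. Galois descent for vector bundles is replaced by the discriminant of an endomorphism. The same method gives the dimension bounds for cuspidal and for toroidal functions in a single argument.
\end{abstract}

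\maketitle
\tableofcontents

\section*{Introduction}

\noindent
Let $F$ be the function field of a curve $X$ over $\FF_q$, let $x$ be a place and let $\cO_F^x$ be the ring of functions without poles outside $x$. Serre shows in \cite[II.2]{Serre} that the quotient of the Bruhat--Tits tree at $x$ by $\GL_2(\cO_F^x)$ consists of a finite graph and finitely many rays. Mason gives a proof by matrices in \cite{Mason}.

Unramified automorphic forms for $\PGL_2$ live on a related weighted graph $\cG_x$, which is in general not connected. It was introduced by Lorscheid, whose main theorem \cite[Thm.\ 8.8]{Lorscheid} describes its structure. There is a finite nucleus and one cusp for each element of $\Cl\cO_F^x$, and the components are counted by $\Cl\cO_F^x/2\Cl\cO_F^x$. Further, the distance to the cusps is explicitly bounded, and the degree of instability of a bundle is constrained by the way in which it decomposes.

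Besides reduction theory, the proof in \cite{Lorscheid} has two substantial ingredients. The components are counted by writing them as quotients of the tree, by means of strong approximation for $\SL_2$. (One could use Steinitz's classification of modules over Dedekind rings for this step instead.) The bundles that decompose only after a constant extension are treated with the Krull--Schmidt theorem, Lang's theorem and the descent results of \cite{AEJ}. Arenas-Carmona studies the corresponding graphs of maximal orders in \cite{Arenas}, where the components are found through spinor genera, again by strong approximation. For higher rank and for ramification, see \cite{Alvarenga}, \cite{ABS} and \cite{KZ}.

In this paper, we remove both ingredients. We attach a divisor class, its \emph{type}, to every line subbundle of a rank $2$ bundle, maximal or not. Vertices that share a type run into the same cusp and hence lie in the same component. A split bundle has at least three modifications at any place $y$, and one of them avoids both summands. This produces a vertex with the two types $D-y$ and $-D-y$, and these vertices alone provide all connections that the count of components requires. Secondly, a bundle that decomposes over $\overline\FF_q$ has an endomorphism over $\FF_q$ with non-zero discriminant, since a non-zero quadratic form takes a non-zero value.

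I have not found these two arguments in the literature, though \cite{Arenas} also compares graphs at different places and also sorts bundles by their endomorphism rings. The remaining steps are classical. Lemma \ref{types} is a form of \cite[II.2.2, Props.\ 6 and 7]{Serre} and of \cite[Lemma 7.6]{Lorscheid}, for which Lorscheid refers to Schleich. Lemma \ref{rule} is the usual rule for elementary transformations, cf.\ \cite[8.1--8.5]{Lorscheid}, and the labelling of vertices by determinants is from \cite[Section 4]{Lorscheid}. We prove all of these below.

The paper is organised as follows. In section \ref{s:def}, we define $\cG_x$ and list the facts about curves that we assume. In section \ref{s:types}, we introduce types. In section \ref{s:comp}, we count the components, and in section \ref{s:end}, we treat indecomposable bundles. In section \ref{s:main}, we assemble the structure theorem (Theorem \ref{main}). In section \ref{s:fin}, which is not needed for it, we reprove the finite-dimensionality results of \cite{Lorscheid}.

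\section{Definitions}\label{s:def}

\noindent
This section fixes the notation and expresses the Hecke operator at a place in terms of vector bundles.

\begin{pg}
Let $X$ be a smooth, projective and geometrically connected curve of genus $g$ over $\FF_q$, with function field $F$ and adele ring $\bA$. For a place $y$, let $\cO_y$ be the completed local ring, $\pi_y$ a uniformizer and $\kappa_y$ the residue field, which has $q_y$ elements. We use the same letter for a divisor and its class in $\Cl X$. We fix a place $x$ and put
$$ d=\deg x,\qquad m=\max\{2g-2,0\},\qquad h=\#\Cl^0X. $$
The class group of $\cO_F^x$ is $\Cl\cO_F^x=\Cl X/\langle x\rangle$.

We assume the following textbook facts (cf.\ \cite{Hartshorne} and \cite{Weil}). A rank $2$ bundle $\cM$ satisfies the Riemann--Roch formula
\begin{equation}\label{RR}
\dim H^0(X,\cM)-\dim H^1(X,\cM)\ =\ \deg\cM+2-2g,
\end{equation}
and $H^1(X,\cO(D))=0$ if $\deg D>2g-2$. The number $h$ is finite, and there are $h$ divisor classes of each degree. The field $\FF_q=H^0(X,\cO)$ is algebraically closed in $F$, and global sections commute with extension of constants.
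\end{pg}

\begin{pg}
Let $\PBun X$ be the set of classes $[\cM]$ of rank $2$ bundles up to isomorphism and up to twists by line bundles. For a line $\ell$ in the fibre $\cM|_y=\cM/\cM(-y)\simeq\kappa_y^2$, let $\cM_\ell\subset\cM$ be the inverse image of $\ell$. These $q_y+1$ bundles are the \emph{modifications of $\cM$ at $y$}. They satisfy $\det\cM_\ell=(\det\cM)(-y)$.

Put $G=\PGL_2$ and $K=\prod_yG(\cO_y)$. A matrix $b\in\GL_2(\bA)$ defines the bundle $\cM_b$ with generic fibre $F^2$ and completed stalks $b_y\cO_y^2$. Every bundle arises in this way after a choice of bases, and scalar matrices act by twists. This is Weil's identification $G(F)\backslash G(\bA)/K=\PBun X$.

The Hecke operator $\Phi_y$ sends a function $f$ on this set to $b\mapsto\sum f(b\xi)$, where $\xi K$ runs through the cosets in $K\operatorname{diag}(\pi_y,1)K$. Since $\GL_2(\cO_y)$ permutes the lines in $\kappa_y^2$ transitively, these cosets correspond to the inverse images of these lines in $\cO_y^2$. Thus
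$$ \Phi_y(f)([\cM])\ =\ \sum_{\ell\subset\cM|_y}f([\cM_\ell]). $$
\end{pg}

\begin{df}
The \emph{graph $\cG_x$} of $\Phi_x$ has vertex set $\PBun X$. It has an oriented edge $(v,v',r)$ from $v=[\cM]$ to $v'$ of weight $r>0$ if exactly $r$ modifications of $\cM$ at $x$ represent $v'$.
\end{df}

\begin{pg}\label{sym}
Since $\cM(-x)$ is a modification of $\cM_\ell$ at $x$, an edge from $v$ to $v'$ is accompanied by an edge from $v'$ to $v$. The two count as one $1$-cell of the associated CW-complex, to which components and distances refer.

The vertices fall into three disjoint sets. The set $\PBun^{\rm dec}X$ of decomposable classes consists of the vertices
$$ c_D\ =\ [\cO(D)\oplus\cO]\ =\ c_{-D}\qquad(D\in\Cl X). $$
The set $\PBun^{\rm gi}X$ consists of the classes of bundles that are indecomposable over $\overline\FF_q$. The remaining classes form $\PBun^{\rm tr}X$.
\end{pg}

\section{Types of line subbundles}\label{s:types}

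\noindent
All the reduction theory that we need is contained in one lemma. A \emph{line subbundle} of $\cM$ is a subsheaf $\cL$ such that both $\cL$ and $\cM/\cL$ are line bundles. Any subsheaf $\cL$ of rank $1$ lies in a unique line subbundle, its saturation, which is $\cL(Z)$ for an effective divisor $Z$.

\begin{df}
The \emph{type} of a line subbundle $\cL\subset\cM$ is the class $D\in\Cl X$ with
$$ \cO(D)\ \simeq\ \cL\otimes(\cM/\cL)^{-1}\ \simeq\ \cL^{\otimes2}\otimes(\det\cM)^{-1}. $$
It does not change under twists, and we say that $\cM$ and the vertex $v=[\cM]$ \emph{have type $D$}. A vertex has many types; for instance, $c_D$ has the types $D$ and $-D$. Let $\delta(v)$ be the supremum of the degrees $2\deg\cL-\deg\cM$ of the types of $v$.
\end{df}

\begin{lemma}\label{types}
Let $v=[\cM]$ be a vertex.
\begin{enumerate}
\item[(a)] It has a type of degree at least $-2g$.
\item[(b)] If it has a type $D$ with $\deg D>2g-2$, then $v=c_D$.
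\item[(c)] If it has types $D\neq D'$, then $D+D'=-2Z$ for an effective divisor $Z$. In particular, $\deg D+\deg D'\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After a twist, $\deg\cM$ is $2g-1$ or $2g$. By \eqref{RR}, $\cM$ contains a copy of $\cO$. Its saturation $\cL$ satisfies $2\deg\cL-\deg\cM\geq-2g$.

(b) If $\cL$ has type $D$, then $\Ext^1(\cM/\cL,\cL)=H^1(X,\cO(D))=0$, so that $\cM\simeq\cL\oplus\cM/\cL$.

(c) Let $\cL$ and $\cL'$ have types $D$ and $D'$. As $\cL'\neq\cL$, the map $\cL'\to\cM/\cL$ is not zero. If $Z$ is its divisor of zeros, then $\det\cM\simeq\cL\otimes\cL'(Z)$. Squaring this gives the claim.
\end{proof}

\begin{cor}\label{high}
The invariant $\delta(v)$ is an integer, and $\delta(v)\geq-2g$. We have $\delta(c_D)=|\deg D|$, and $D\mapsto c_D$ is a bijection from the classes of degree greater than $m$ to the vertices with $\delta>m$.
\end{cor}

\begin{proof}
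By (c), a type of non-negative degree has maximal degree. Together with (a), this proves the assertions on $\delta$. The map is injective by (c) and surjective by (b).
\end{proof}

\section{Neighbours and components}\label{s:comp}

\noindent
We follow a line subbundle through a modification. At the place $x$, this yields paths in $\cG_x$. At an arbitrary place, it tells us which of these paths are connected to each other.

\begin{lemma}\label{rule}
Let $\cM$ have type $D$ and let $y$ be any place. Then one modification of $\cM$ at $y$ has type $D+y$, and the other $q_y$ have type $D-y$.
\end{lemma}

\begin{proof}
Let $\cL\subset\cM$ have type $D$. Then $\cL\cap\cM_\ell$ is a line subbundle of $\cM_\ell$, because the quotient embeds into $\cM/\cL$. It equals $\cL$ if $\ell=\cL|_y$, and $\cL(-y)$ otherwise. Since $\det\cM_\ell=(\det\cM)(-y)$, its type is $D+y$ in the first case and $D-y$ in the second.
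\end{proof}

\begin{cor}\label{path}
If $v$ has type $D$, and if $n\geq0$ satisfies $\deg D+nd>m$, then there is a path of length $n$ from $v$ to $c_{D+nx}$ in $\cG_x$.
\end{cor}

\begin{proof}
Apply Lemma \ref{rule} at $x$ a total of $n$ times, and then Lemma \ref{types} (b).
\end{proof}

\begin{prop}\label{components}
Let $\gamma(D)$ be the component of $\cG_x$ that contains $c_D$. Then $\gamma$ induces a bijection from $\Cl\cO_F^x/2\Cl\cO_F^x$ to the set of components of $\cG_x$.
\end{prop}

\begin{proof}
By Corollary \ref{path}, all vertices of type $D$ or $D+x$ are connected to $c_{D+nx}$ for large $n$. So every vertex of type $D$ lies in $\gamma(D)$, and $\gamma(D)=\gamma(D+x)$. In particular, $\gamma$ is surjective.

Let $y$ be any place. The bundle $\cO(D)\oplus\cO$ has the types $D$ and $-D$. By Lemma \ref{rule}, all but at most one of its modifications at $y$ have type $D-y$, and all but at most one have type $-D-y$. As $q_y+1\geq3$, some modification has both types. Hence
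$$ \gamma(D-y)\ =\ \gamma(-D-y)\ =\ \gamma(D+y) $$
for all $D$. Since the places generate $\Cl X$, the map $\gamma$ factors through
$$ \Cl X\,/\,(2\Cl X+\langle x\rangle)\ =\ \Cl\cO_F^x\,/\,2\Cl\cO_F^x. $$

The class of $\det\cM$ in this group is changed neither by twists nor by modifications at $x$. It is therefore constant on components, and it equals $D$ on $\gamma(D)$. This proves injectivity.
\end{proof}

\section{Endomorphisms of rank $2$ bundles}\label{s:end}

\noindent
This section deals with $\PBun^{\rm tr}X$. The trace and the determinant of an endomorphism $\varphi$ of $\cM$ are global functions on $X$, so the characteristic polynomial of $\varphi$ has coefficients in $\FF_q$.

\begin{lemma}\label{irreducible}
Suppose that $\cM$ has an endomorphism $\varphi$ whose characteristic polynomial is irreducible over $\FF_q$. Then either $[\cM]=c_0$, or $\delta([\cM])$ is negative and even.
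\end{lemma}

\begin{proof}
The field $\FF_q[\varphi]\simeq\FF_{q^2}$ acts on $H^0(X,\cM)$ and $H^1(X,\cM)$, so both have even dimension. By \eqref{RR}, $\deg\cM$ is even, and so is the degree of every type.

The polynomial stays irreducible over $F$, so $\varphi$ preserves no line in the generic fibre. For every line subbundle $\cL$, the map
$$ \cL\oplus\cL\longrightarrow\cM,\qquad(s,t)\longmapsto s+\varphi(t) $$
has therefore a non-zero determinant $\cL^{\otimes2}\to\det\cM$. Thus $2\deg\cL\leq\deg\cM$. If equality holds for some $\cL$, then the determinant has no zeros, and $\cM\simeq\cL\oplus\cL$ represents $c_0$.
\end{proof}

\begin{prop}\label{traces}
If $[\cM]\in\PBun^{\rm tr}X$, then $\delta([\cM])$ is negative and even.
\end{prop}

\begin{proof}
The discriminant $\Delta(\varphi)=(\tr\varphi)^2-4\det\varphi$ is a quadratic form on $\End\cM$. Over $\overline\FF_q$, the bundle decomposes, and the projection onto a summand is an element of $(\End\cM)\otimes\overline\FF_q$ with $\Delta=1$. So $\Delta$ has a non-zero coefficient with respect to a basis $(\varphi_i)$ of $\End\cM$. Consequently $\Delta(\varphi)\neq0$ for some $\varphi$ of the form $\varphi_i$ or $\varphi_i+\varphi_j$.

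The characteristic polynomial of $\varphi$ has then distinct roots $\alpha$ and $\beta$, also in characteristic $2$. If they were in $\FF_q$, the rank $1$ idempotent $(\varphi-\beta)/(\alpha-\beta)$ would decompose $\cM$. So the polynomial is irreducible. As $[\cM]\neq c_0$, Lemma \ref{irreducible} gives the claim.
\end{proof}

\begin{rem}
The action of $\FF_q[\varphi]$ exhibits $\cM$ as the direct image, or trace, of a line bundle on $X\otimes\FF_{q^2}$. This recovers the description from which $\PBun^{\rm tr}X$ takes its name.
\end{rem}

\section{Nucleus and cusps}\label{s:main}

\noindent
We can now name the parts of $\cG_x$ and collect our results in the structure theorem.

\begin{df}\label{cusp}
The \emph{nucleus} $\cN_x$ is the full subgraph of $\cG_x$ on the vertices with $\delta\leq m+d$. We represent each element of $\Cl\cO_F^x$ by its unique lift $D\in\Cl X$ with $m<\deg D\leq m+d$. Its \emph{cusp} $\cC_x(D)$ is the weighted ray
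$$ c_D\ \underset{q_x}{\overset{1}{\rightleftarrows}}\ c_{D+x}\ \underset{q_x}{\overset{1}{\rightleftarrows}}\ c_{D+2x}\ \underset{q_x}{\overset{1}{\rightleftarrows}}\ \dotsb $$
whose edges have weight $1$ to the right and weight $q_x$ to the left.
\end{df}

\begin{thm}\label{main}
Let $x$ be a place of degree $d$.
\begin{enumerate}
\item[(i)] There are $hd$ cusps. They are pairwise disjoint subgraphs of $\cG_x$, and
$$ \cG_x\ =\ \cN_x\ \cup\coprod_{D\in\Cl\cO_F^x}\cC_x(D). $$
The cusp $\cC_x(D)$ shares with $\cN_x$ the vertex $c_D$, no other vertex and no edge.
\item[(ii)] The nucleus is finite, and each of its vertices has distance at most $(2g+m+d)/d$ from a cusp. The CW-complexes of $\cN_x$ and $\cG_x$ are homotopy equivalent, and both have $\#(\Cl\cO_F^x/2\Cl\cO_F^x)$ components.
\item[(iii)] All vertices of cusps lie in $\PBun^{\rm dec}X$. The invariant $\delta$ is non-negative on $\PBun^{\rm dec}X$, at most $2g-2$ on $\PBun^{\rm gi}X$, and negative and even on $\PBun^{\rm tr}X$.
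\end{enumerate}
\end{thm}

\begin{proof}
(i) There are $hd$ classes $D$ with $m<\deg D\leq m+d$. By Corollary \ref{high}, the vertices $c_{D+nx}$, for these $D$ and $n\geq0$, are pairwise distinct and are precisely the vertices with $\delta>m$. Those in the nucleus are the ones with $n=0$.

Let $\deg E>m$. By Lemmas \ref{rule} and \ref{types} (b), one modification of $\cO(E)\oplus\cO$ at $x$ represents $c_{E+x}$, and the other $q_x$ have type $E-x$. None of the latter represents $c_{E+x}$, by Lemma \ref{types} (c), since $\deg(E+x)+\deg(E-x)>0$. If $\deg E>m+d$, they all represent $c_{E-x}$, by Lemma \ref{types} (b). Thus the cusps are subgraphs of $\cG_x$ with the stated weights, and they contain every edge that starts outside the nucleus. By paragraph \ref{sym}, they also contain every edge that ends outside the nucleus. Conversely, each edge of a cusp has an end outside the nucleus.

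(ii) Let $v$ be a vertex of $\cN_x$ and $E$ a type of $v$ of degree $\delta(v)$. Choose $n\geq0$ with $m<\delta(v)+nd\leq m+d$. Since $\delta(v)\geq-2g$, we have $n\leq(2g+m+d)/d$. Corollary \ref{path} joins $v$ in $n$ steps to $c_{E+nx}$, which is the first vertex of a cusp. There are $hd$ such first vertices, and each vertex of $\cG_x$ has at most $q_x+1$ neighbours, so $\cN_x$ is finite. Contracting each cusp to its first vertex is a deformation retraction of $\cG_x$ onto $\cN_x$. Proposition \ref{components} gives the number of components.

(iii) The first claim holds by definition. The other three are given by Corollary \ref{high}, Lemma \ref{types} (b) and Proposition \ref{traces}.
\end{proof}

\begin{rem}
In \cite[8.6 and 8.7]{Lorscheid}, a cusp is drawn as in Definition \ref{cusp}, but defined as the full subgraph on the vertices of this ray. By (i), the two differ at most by a loop at $c_D$. Such a loop belongs to the nucleus, and it has to be left out of the cusp for the edge sets to be disjoint. The following example shows that it can occur.
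\end{rem}

\begin{eg}[The projective line]
Let $X=\mathbb{P}^1$, so that $m=0$, and write $c_n$ for $c_D$ if $\deg D=n$. Let $d=2$. The nucleus has the vertices $c_0$, $c_1$ and $c_2$, and the two cusps start at $c_1$ and $c_2$. By Lemmas \ref{rule} and \ref{types} (b), $q^2$ of the modifications of $\cO(1)\oplus\cO$ represent $c_{-1}=c_1$. So there is a loop of weight $q^2$ at $c_1$.
\end{eg}

\section{Application to finite-dimensionality}\label{s:fin}

\noindent
In this last section, we use types to prove \cite[Thms.\ 10.6 and 10.9]{Lorscheid} simultaneously.

\begin{pg}\label{support}
Let $U\subset G$ be the group of upper triangular unipotent matrices. Let $T\subset G$ be the non-split torus defined by an embedding of $\FF_{q^2}$ into the $2\times2$ matrices over $\FF_q$. For $H=U$ or $H=T$, let $\cV_H$ be the space of complex functions $f$ on $\PBun X$ such that
$$ \int_{H(F)\backslash H(\bA)}\Phi(f)([\cM_b])\,db\ =\ 0 $$
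for all unramified Hecke operators $\Phi$. This is the cuspidal condition if $H=U$ and the toroidal condition if $H=T$. In both cases the domain of integration is compact (\cite[Ch.\ IV]{Weil}) and $b\mapsto[\cM_b]$ is locally constant. So the integral is a linear combination, with positive coefficients, of the values of $\Phi(f)$ on a finite set $S_H$ of vertices, and $c_0\in S_H$.

If $b\in U(\bA)$, then $\cM_b$ is an extension of $\cO$ by $\cO$ and has type $0$, so Lemma \ref{types} (c) applies. An element of $T(\bA)$ is represented by a matrix $b$ that commutes with $\FF_{q^2}$. Then $\FF_{q^2}$ preserves all lattices $b_y\cO_y^2$, so Lemma \ref{irreducible} applies to $\cM_b$. We conclude that every type of a vertex in $S_H$ is $0$ or of negative degree, and that $c_0$ is the only vertex of type $0$ in $S_T$.
\end{pg}

\begin{lemma}\label{leading}
Let $D$ be an effective divisor, with $\deg D>m$ if $H=U$. Let $[\cM]\in S_H$ and let $\cM'\subset\cM$ be a subsheaf of rank $2$ with $\det\cM'=(\det\cM)(-D)$. Then $[\cM']=c_D$ or $\delta([\cM'])<\deg D$.
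\end{lemma}

\begin{proof}
Suppose that $\cL\subset\cM'$ has a type $D'$ with $\deg D'\geq\deg D$. Its saturation $\cL(Z)$ in $\cM$ has type $D'-D+2Z$, whose degree is at least $2\deg Z\geq0$. By paragraph \ref{support}, this type is $0$, and thus $Z=0$ and $D'=D$. If $H=U$, then $[\cM']=c_D$ by Lemma \ref{types} (b).

If $H=T$, then $[\cM]=c_0$. After a twist, $\cM=\cO\oplus\cO$ and $\deg\cL=0$. One of the two projections $\cM\to\cO$ is non-zero on $\cL$, and hence an isomorphism on $\cL$. So $\cL$ is a direct summand of $\cM'$, and again $[\cM']=c_D$.
\end{proof}

\begin{thm}
The sets
$$ W_U=\{v\mid\delta(v)\leq m\}\qquad\text{and}\qquad W_T=\PBun X-\{c_D\mid D\text{ effective}\} $$
are finite, and $\dim\cV_H\leq\#W_H$ for $H=U$ and $H=T$.
\end{thm}

\begin{proof}
A class of degree greater than $m$ has degree at least $g$ and is effective by Riemann--Roch. So $W_T\subset W_U$ by Corollary \ref{high}, and $W_U$ lies in the finite nucleus.

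Suppose that $f\in\cV_H$ vanishes on $W_H$, but not everywhere. Choose $v$ with $f(v)\neq0$ and $\delta(v)$ minimal. Then $v=c_D$ for an effective divisor $D=y_1+\dotsb+y_n$ of degree $\delta(v)$, where $n\geq0$, and $\deg D>m$ if $H=U$. The condition for $\Phi=\Phi_{y_1}\dotsm\Phi_{y_n}$ says that a combination of values $f([\cM'])$ with positive coefficients is zero. Here $\cM'$ runs through the successive modifications at $y_1,\dotsc,y_n$ of representatives of $S_H$. By Lemma \ref{leading}, each of these values is $f(c_D)$ or $0$. The value $f(c_D)$ occurs, for $\cO(-D)\oplus\cO\subset\cO\oplus\cO$. This is a contradiction, so restriction to $W_H$ is injective on $\cV_H$.
\end{proof}

\end{document}
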